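\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cO}{{\cal O}}
\newcommand{\D}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newtheorem{dref}{Definition}[section]
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{lemma}[dref]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill$\Box$\medskip}
\title{Supersymmetric structures with semiclassical bounds,\\ in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}: We determine when the supersymmetric structure of a real semiclassical operator of order two can be chosen with bounds as $h\to0$, a problem posed by H\'erau, Hitrik and Sj\"ostrand. The only obstruction is the circulation of the stationary current along loops in the sublevel sets of the phase. It gives the exact growth rate of the best structure, and it always vanishes for analytic operators with a Morse phase. For two oscillators between heat baths at different temperatures, we show that every double well potential admits a structure of polynomial size in $1/h$, while for a suitable potential with four wells every structure is exponentially large.

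\tableofcontents

\section{Introduction and statement of results}

The exponentially small eigenvalues of the Witten Laplacian and of the Kramers-Fokker-Planck operator can be computed because these operators factor as $d^*d$. Here $d$ is a weighted de Rham differential, and the adjoint is taken with respect to a bilinear form $A$ which need not be symmetric. H\'erau, Hitrik and Sj\"ostrand \cite{HHS13} asked which real operators of order two have such a supersymmetric structure, and answered the question for each fixed value of the parameter $h$. A semiclassical argument can use the structure only if $A$ is under control as $h\to0$. To decide when this is so was left as an open problem, in the remark following \cite[Definition 1.1]{HHS13}. The same paper shows that a chain of oscillators out of equilibrium may have no structure whose phase has a smooth limit.

In this work we solve that problem. We also return to the chain, with no smoothness imposed on the limit of the phase. It turns out that supersymmetry then survives out of equilibrium for all double well potentials, and that a current driven by the heat flow around a cycle of wells can destroy it.

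Let $X$ be a Euclidean space or a compact connected manifold, of dimension at least two, with a smooth positive density $\omega$. We write $\pair{u,\eta}=\int\eta(u)\,\omega$ for the pairing of a $k$--vector field with a $k$--form, and $\delta$ for the transpose of $d$. On vector fields, $\delta=-\dv$. We consider an operator with real smooth coefficients which, in coordinates where $\omega=dx$, reads
\begin{equation}\label{P}
P=-\sum_{j,k}h\D_{x_j}\circ B_{j,k}(x;h)\circ h\D_{x_k}+\sum_jv_j(x;h)\,h\D_{x_j}+v_0(x;h),\qquad B=B^{\rm t}.
\end{equation}
A {\it supersymmetric structure} for $P$, with smooth real phases $\varphi(x;h)$ and $\psi(x;h)$, is a smooth linear map $A(x;h):T^*_xX\to T_xX$ such that for all small $h$,
\begin{equation}\label{susy}
P=d^{A,*}_{\psi,h}d_{\varphi,h},\qquad d_{\varphi,h}=e^{-\varphi/h}\,hd\,e^{\varphi/h},\qquad d^{A,*}_{\psi,h}=e^{\psi/h}\,h\delta\,e^{-\psi/h}A^{\rm t}.
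\end{equation}
This forces
\begin{equation}\label{ker}
P(e^{-\varphi/h})=0,\qquad P^*(e^{-\psi/h})=0 .
\end{equation}
Given phases satisfying (\ref{ker}), we put
\begin{equation}\label{J}
f=\varphi+\psi,\qquad b=v+B(d\varphi-d\psi),\qquad J=e^{-f/h}b .
\end{equation}
The vector field $J$ is divergence free. For a Fokker-Planck operator it is the probability current of the steady state.

\begin{dref}
A family $u(x;h)$ is bounded, tempered or negligible if each of its $x$--derivatives is, on each compact set, respectively $\cO(1)$, $\cO(h^{-N})$ for some $N$, or $\cO(h^\infty)$. It is of order $\kappa\ge0$ if each derivative is $\cO(e^{(\kappa+\epsilon)/h})$ on each compact set, for every $\epsilon>0$.
\end{dref}

In the first three theorems the phases are given, and we assume the following.

\begin{itemize}
\item[(H)] The relations (\ref{ker}) hold, and $B,v,\varphi,\psi$ are of order $0$. As $h\to0$, $f$ converges locally uniformly to a function $f_0$, which tends to $+\infty$ at infinity if $X$ is not compact.
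\end{itemize}

Thus $f_0$ is only continuous. Let $U_t=\{f_0<t\}$. For a $1$--form $\eta\in C_0^\infty$, let $t(\eta)$ be the infimum of $f_0$ over $\supp d\eta$, so that $\eta$ is closed in $U_{t(\eta)}$. With the conventions $\inf\emptyset=+\infty$ and $e^{-\infty}=0$, we define
\begin{align}
\kappa(P)&=\inf\big\{\kappa\ge0;\ \pair{J,\eta}=\cO(e^{(\kappa-t(\eta))/h})\ \hbox{for every }\eta\in C_0^\infty\big\},\label{kappa}\\
\ell(f_0)&=\inf\big\{l\ge0;\ H_1(U_t;\R)\to H_1(U_{t+l};\R)\ \hbox{vanishes for every }t\big\}.
\end{align}
The first number measures the circulation of $J$ along the loops of the sublevel sets. The second is the length of the longest bar of degree one in the persistent homology of $f_0$.

\begin{theo}\label{thA}
Assume {\rm (H)}, and let $0\le\kappa<\infty$. Then $P$ has a supersymmetric structure of order $\kappa$ if and only if $\kappa\ge\kappa(P)$. Moreover $\kappa(P)\le\ell(f_0)$. For a given smooth $f_0$, the supremum of $\kappa(P)$ over the operators with bounded coefficients and phases $\varphi=\psi=f_0/2$ equals $\ell(f_0)$.
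\end{theo}

In the setting of \cite{HHS13} the phases have smooth limits. In the Morse case we can then decide when there is no growth at all.

\begin{theo}\label{thB}
Assume {\rm (H)}, that $B$ and $v$ are bounded, that $\varphi=\varphi_0+\cO(h)$ and $\psi=\psi_0+\cO(h)$ in $C^\infty$, and that $f_0$ is a Morse function with finitely many critical points.

{\rm (i)} There are a bounded $A^\sharp$ and a negligible vector field $r$ such that
$$P=d^{A^\sharp,*}_{\psi,h}d_{\varphi,h}+r\cdot d_{\varphi,h}.$$

{\rm (ii)} The operator $P$ has a bounded supersymmetric structure if and only if $J$ is $\delta$--exact for small $h$ and, for each critical value $t$ of $f_0$,
\begin{equation}\label{flux}
\int_{U_{t-h}}e^{-f/h}\,\eta(r)\,\omega=\cO(h^\infty)\,e^{-t/h}.
\end{equation}
Here $\eta$ runs through finitely many closed $1$--forms on $U_{t-h}$, with all derivatives polynomially bounded in $1/h$, which represent a fixed basis of $H^1(U_t;\R)$. Such forms exist, and any choice of them can be used.

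{\rm (iii)} All such operators with a given $f_0$ have a bounded supersymmetric structure if and only if $n_1=n_0-1$, where $n_j$ is the number of critical points of $f_0$ of index $j$.
\end{theo}

For the operators met at equilibrium, the phases do not depend on $h$ and the coefficients are polynomials in $h$. There is then nothing between boundedness and exponential growth, and analyticity removes the obstruction, whatever the topology of the sublevel sets.

\begin{theo}\label{thC}
Assume {\rm (H)}, that $\varphi,\psi$ are independent of $h$, and that $B,v$ are polynomials in $h$.

{\rm (i)} Let $f$ be a Morse function with finitely many critical points. Then either $\kappa(P)>0$, or $P$ has a supersymmetric structure with an expansion $A\sim A_0+hA_1+\ldots$ in $C^\infty$.

{\rm (ii)} If $X,\omega,B,v,\varphi,\psi$ are real analytic and the critical points of $f$ are isolated, then $\kappa(P)=0$.
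\end{theo}

We turn to two oscillators, coupled to heat baths at the temperatures $\alpha_1h/2$ and $\alpha_2h/2$. With $x_j,y_j,z_j\in\R^n$ and $\gamma,\alpha_j>0$, the operator on $\R^{6n}$ is
\begin{equation}\label{chain}
\widetilde P_W=\frac\gamma2\sum_{j=1}^2\alpha_j(-h\D_{z_j})\cdot\Big(h\D_{z_j}+\frac2{\alpha_j}(z_j-x_j)\Big)+y\cdot h\D_x-(\D_xW+x-z)\cdot h\D_y .
\end{equation}
We assume that $W\in C^\infty(\R^{2n};\R)$ satisfies
\begin{equation}\label{W}
\D^\beta W=\cO(1)\ \hbox{ for }|\beta|\ge2,\qquad x\cdot\D_xW\ge|x|^2/C-C .
\end{equation}
There is a unique stationary probability density $\rho$, in general not explicit. As we shall see, (\ref{ker}) forces $\varphi=-h\log\rho$ and $\psi=0$, up to constants.

\begin{theo}\label{thD}
{\rm (i)} Let $W$ be a Morse function satisfying {\rm (\ref{W})}, all of whose critical points have index $0$ or $1$. Then for all $\gamma,\alpha_1,\alpha_2$, the operator $\widetilde P_W$ has a tempered supersymmetric structure. The phase $\varphi$ is tempered, and locally Lipschitz uniformly in $h$.

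{\rm (ii)} Let $\alpha_1\ne\alpha_2$. There are double well potentials $W_1,W_2$, a function $W_c\in C_0^\infty(\R^{2n})$ and a compact set $\Sigma\subset\R^{6n}$ with the following property. Let $W=W_1(x_1)+W_2(x_2)+\epsilon W_c(x)$, with $\epsilon>0$ small and fixed. Then for all small $h$, every supersymmetric structure of $\widetilde P_W$, whatever its phases, satisfies
$$\sup_\Sigma\|A\|\ge e^{1/(2h)}.$$
\end{theo}

Part (i) covers the $C^2$--small compactly supported perturbations of the double well potentials of \cite[Section 3]{HHS13}, for which a phase with a smooth limit can fail to exist. In part (ii), $A$ can be taken constant when $\epsilon=0$, by \cite[Section 2]{HHS13}.

{\it Remark}. All our bounds are locally uniform in $x$. We do not study the growth of $A$ at infinity or its invertibility, and we do not compute eigenvalue splittings here.

The supersymmetric method goes back to Witten \cite{Wi} and to \cite{HS}, and it gave full expansions of the small eigenvalues in \cite{HKN}. For the Kramers-Fokker-Planck operator, the structure was found in \cite{Bi05}, \cite{TTK} and used in \cite{HHS08}, \cite{HHS11}. The closest earlier work on bounds for $A$ is that of Michel \cite{Mi}, who gave a sufficient condition on the form of the coefficients, with estimates also at infinity. Bony, Le Peutrec and Michel \cite{BLM} proved the Eyring-Kramers law for operators with an explicit Gibbs state, without supersymmetry, and gave examples of such operators with no well-behaved structure. Bar lengths are known to govern the small eigenvalues of the Witten Laplacian on forms \cite{LNV}, and $\ell(f_0)$ is a version of the boundary depth of \cite{Us}. The chain was introduced in \cite{EPR1}, and the large deviations of its steady state were studied in \cite{RT}.

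In Section 2 we reduce the problem to a weighted $\delta$--equation, solve it one sublevel set at a time, and prove Theorem \ref{thA}. Theorems \ref{thB} and \ref{thC} are proved in Sections 3 and 4. Section 5 treats the chain.

\section{Generalities on the weighted $\delta$--problem}

We start from the reduction in \cite[Section 2]{HHS13}. The first equation in (\ref{ker}) gives
$$e^{-\psi/h}\circ P\circ e^{-\varphi/h}=h^2\delta\,e^{-f/h}B\,d+hJ,$$
and the second one then says that $\delta J=0$. In (\ref{susy}) we must have $A=B+C$ with $C$ antisymmetric. If $\Gamma=-\frac12\sum C_{j,k}\D_{x_j}\wedge\D_{x_k}$, then (\ref{susy}) is equivalent to
\begin{equation}\label{main}
J=h\,\delta(e^{-f/h}\Gamma),\quad\hbox{that is,}\quad \delta_f\Gamma=b,\qquad \delta_f:=h\delta+df^\rfloor .
\end{equation}

By a domain we mean a relatively compact open set $U\subset X$ with smooth, possibly empty, boundary. A $k$--vector field is {\it exact in} $U$ if it belongs to $\delta C_0^\infty(U)$. By Poincar\'e duality, a field in $C_0^\infty(U)$ is exact in $U$ precisely when it annihilates all closed $k$--forms on $U$.

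\begin{lemma}\label{T}
Let $U$ be a domain and let $K\subset U$ be compact. On the fields which are exact in $U$ and supported in $K$, there is a linear map $T$, continuous for the $C^\infty$ topology, such that $\delta Tu=u$ and $Tu$ is supported in a fixed compact subset of $U$.
\end{lemma}

\begin{proof}
We prove this for all open sets with a finite good cover, by induction on the size of the cover, as in \cite[\S5]{BT}. For one set it is the Poincar\'e lemma with compact supports, whose homotopy operator is explicit \cite[\S4]{BT}. Let $U=U'\cup U''$, with operators $T',T'',T'''$ given for $U'$, $U''$ and $U'\cap U''$. Write $u=\chi'u+\chi''u$ by a partition of unity. By the Mayer-Vietoris sequence, $\delta(\chi'u)$ is exact in $U'\cap U''$. The fields $u'=\chi'u-T'''\delta(\chi'u)$ and $u''=u-u'$ are closed. By the same sequence there is a closed $c\in C_0^\infty(U'\cap U'')$ such that $u'-c$ and $u''+c$ are exact in $U'$ and $U''$. We choose $c$ in a fixed finite dimensional space, as a linear function of the classes of $u'$ and $u''$, and put $Tu=T'(u'-c)+T''(u''+c)$.
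\end{proof}

We now truncate a divergence free field $J$. Let $U$ be a domain and let $\chi\in C_0^\infty(U)$. Choose closed forms $\eta_i$ representing a basis of $H^1(U)$, and divergence free fields $c_i\in C_0^\infty(U)$ forming the dual basis. Put
\begin{equation}\label{trunc}
e=T\delta(\chi J)=-T(J(\chi)),\qquad J^U=\chi J-e-\sum_i\pair{\chi J-e,\eta_i}\,c_i .
\end{equation}
Then $J^U$ is exact in $U$ and supported in a compact subset independent of $J$. Moreover
\begin{equation}\label{err}
J-J^U=(1-\chi)J+e-\sum_i\pair{e,\eta_i}c_i+\sum_i\pair{J,\chi\eta_i}c_i .
\end{equation}
Apart from the last sum, the right hand side only involves $J$ on $\supp(1-\chi)$.

Let $(U^k,\chi^k)$, $1\le k\le M$, be such pairs, with $\chi^k=1$ on $U^{k-1}$. Write $J^k=J^{U^k}$ and $J^0=0$. Then $J^k-J^{k-1}$ is exact in $U^k$, so with the operators $T^k$ of Lemma \ref{T},
\begin{equation}\label{tele}
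J=\delta\sum_{k=1}^MT^k(J^k-J^{k-1})+(J-J^M).
\end{equation}
In the Euclidean case we apply the radial homotopy formula to the last term. It gives a primitive on all of $X$, whose derivatives on a ball $\Ball_R=\{|x|\le R\}$ are bounded by those of $J-J^M$ on the same ball. We call it the radial primitive.

\begin{proof}[Proof of Theorem \ref{thA}]
If $\Gamma$ is of order $\kappa$ and solves (\ref{main}), then for all $\epsilon>0$,
$$\pair{J,\eta}=h\pair{e^{-f/h}\Gamma,d\eta}=\cO(e^{(\kappa+\epsilon-t(\eta))/h}).$$
Hence $\kappa(P)\le\kappa$.

Conversely, let $\kappa=\kappa(P)<\infty$. Fix $\epsilon>0$ and put $t_k=t_0+k\epsilon$, with $t_0<\min f_0$. Choose domains with $\{f_0\le t_{k-1}\}\subset U^k\Subset U_{t_k}$, and $\chi^k=1$ near $\{f_0\le t_{k-1}\}$. Then $t(\chi^k\eta_i)\ge t_{k-1}$. By (H), (\ref{kappa}) and (\ref{err}),
$$J-J^k=\cO(e^{(\kappa+\epsilon-t_{k-1})/h})$$
on compact sets, with all derivatives. The field $T^k(J^k-J^{k-1})$ is therefore $\cO(e^{(\kappa+3\epsilon-t_k)/h})$. It is supported in $U_{t_k}$, so its product with $h^{-1}e^{f/h}$ is of order $\kappa+3\epsilon$.

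If $X$ is compact, then $U^M=X$ and $\chi^M=1$ for large $M$. Since $\kappa(P)<\infty$, the pairings of $J$ with closed forms vanish for small $h$, and $J^M=J$. In the Euclidean case, given $R$, we take $t_M>\max_{\Ball_R}f_0$ and use the radial primitive. In both cases, for every $j$, (\ref{tele}) yields a global solution $\Gamma_j$ of (\ref{main}) whose $C^j$ norm on $X$, respectively on $\Ball_j$, is at most $e^{(\kappa+1/j)/h}$ for $h\le h_j$. Letting $j=j(h)$ tend to infinity slowly, we obtain a solution of order $\kappa$.

Next let $l>\ell(f_0)$, and let $t=t(\eta)$ be finite. Then $\eta=du$ in $U_{t-l}$. Take $\chi\in C_0^\infty(U_{t-l})$ equal to $1$ on $U_{t-l-\epsilon}$. We get
$$\pair{J,\eta}=\pair{J,\eta-d(\chi u)}=\cO(e^{(l+2\epsilon-t)/h}).$$
If $t(\eta)=\infty$, then $\eta\in dC_0^\infty$, because $X$ is either Euclidean of dimension at least two or compact with $H_1(X;\R)=0$. The pairing then vanishes. Thus $\kappa(P)\le\ell(f_0)$.

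Finally let $f_0$ be smooth and let $0<l<\ell(f_0)$. For some $t$, there are a divergence free $c\in C_0^\infty(U_t)$ and a closed form $\eta$ on $U_{t+l}$ with $\pair{c,\eta}\neq0$. Let $P$ be a Witten Laplacian with phase $\varphi=f_0/2$, plus $b\cdot d_{\varphi,h}$, where $b=e^{(f_0-t)/h}c$ is negligible. Then $J=e^{-t/h}c$. Testing with $\eta$, cut off close to the level $t+l$, gives $\kappa(P)\ge l$.
\end{proof}

\section{Bounded structures for Morse phases}

We work under the assumptions of Theorem \ref{thB}. Then $b$ is bounded and $\delta_f=\iota+hQ$, where $\iota=df_0^\rfloor$ and $Q$ is a differential operator with bounded coefficients. The first lemma rests on de Rham's division lemma \cite{dR}.

\begin{lemma}\label{formal}
Let $u$ be a bounded $k$--vector field, $k\ge1$, with $\delta_fu$ negligible. Then there is a bounded $\Gamma$ such that $u-\delta_f\Gamma$ is negligible.
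\end{lemma}

\begin{proof}
Call a field $\iota$--closed if it is killed by $\iota$ or, in degree zero, if it vanishes at the critical points of $f_0$. We construct a continuous linear map $S$ on such fields, with $\iota S=1$. Away from the critical points we take $Su=Z\wedge u$, where $Z(f_0)=1$. Near a critical point we use coordinates with $f_0={\rm const}+\frac12\sum\pm x_j^2$, and identify $\D_{x_j}$ with $\pm dx_j$. Then $\iota$ becomes the contraction with the Euler field. By Cartan's formula we can take $Su=d\int_0^1m_s^*u\,ds/s$, where $m_s(x)=sx$. Since $\iota$ commutes with multiplication by functions, a partition of unity glues these local solutions.

Now $u'=h^{-1}\iota u$ is bounded, and $u-hSu'$ is $\iota$--closed. With $\Gamma_0=S(u-hSu')$ we get
$$u-\delta_f\Gamma_0=hu_1,\qquad u_1=Su'-Q\Gamma_0 .$$
The field $u_1$ satisfies the same assumptions as $u$. We iterate, and let $\Gamma$ be an asymptotic sum of the $h^j\Gamma_j$.
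\end{proof}

Applied to $b$, the lemma gives a bounded $\Gamma^\sharp$ with $r=b-\delta_f\Gamma^\sharp$ negligible. This proves Theorem \ref{thB} (i). To remove the divergence free field $J^\flat=e^{-f/h}r$, we shall use (\ref{tele}) with levels at mutual distance of the order $h$. The next lemma keeps the constants polynomial.

\begin{lemma}\label{diffeo}
Let $c<t_*<t^*<c'$, where $(c,c')$ contains no critical value of $f_0$. For $c+2h\le t\le c'-h$, there is a diffeomorphism of $X$ which maps $U_{t-h}$ onto $U_{t_*}$ and $U_t$ onto $U_{t^*}$. It is isotopic to the identity with support in $\{c<f_0<c'\}$. The diffeomorphism and its inverse are tempered, uniformly in $t$.
\end{lemma}

\begin{proof}
Put $\tau(E)=\min(E-c,c'-E)$ and fix a Riemannian metric. Since $f_0$ is a Morse function, $|\nabla f_0|^2\ge\tau(f_0)/C$. Choose $\sigma\ge0$ supported in $[c+h/2,c'-h/2]$, comparable to $\tau$ on $[c+h,c'-h]$, with $\sigma^{(k)}=\cO(h^{1-k})$ for $k\ge1$. The field $\sigma(f_0)\nabla f_0/|\nabla f_0|^2$ is tempered, and its first derivatives are $\cO(1)$. By Gronwall's lemma its flow is tempered for times $\cO(\log(1/h))$. This flow moves the levels of $f_0$ according to $\dot E=\sigma(E)$, and takes $t$ to $t^*$ in such a time.

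The time lag between $t-h$ and $t$ lies in $[h/C,C]$, so $t-h$ is taken to a level in $[c+1/C,t^*-h/C]$, for a new $C$. We then use the flow given by a fixed $\sigma\in C_0^\infty((c,c'))$, equal to $E-t^*$ on an interval which contains these levels as well as $t_*$ and $t^*$. It fixes $t^*$, and brings the other level to $t_*$ in a time $\cO(\log(1/h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} (ii) and (iii)]
Forms as in (\ref{flux}) are obtained by pulling back fixed closed forms by the diffeomorphism of Lemma \ref{diffeo}, at the level $c'-h$.

Suppose that $\Gamma$ is a bounded solution of (\ref{main}). Then $J$ is exact, and $\delta_f(\Gamma-\Gamma^\sharp)=r$. By Lemma \ref{formal}, $\Gamma-\Gamma^\sharp$ is $\delta_f$--exact up to a negligible field $\Gamma'$, so $r=\delta_f\Gamma'$. Let $\chi$ be a tempered cutoff supported in $U_{t-2h}$, equal to $1$ on $U_{t-3h}$. Then
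$$\pair{J^\flat,\chi\eta}=h\pair{e^{-f/h}\Gamma',d\chi\wedge\eta}=\cO(h^\infty)e^{-t/h}.$$
Removing $\chi$ causes an error of the same size, and (\ref{flux}) follows.

For the converse, choose levels $t_k$ with $t_0=\min f_0-2h$ and $h\le t_k-t_{k-1}\le5h$, all at distance at least $2h$ from the critical values. We stop just above $\max f_0$ if $X$ is compact, and near a large fixed level otherwise. Let $U^k=U_{t_k}$.

Suppose that $t_k$ lies between consecutive critical values $c<c'$. We fix a cutoff in $C_0^\infty(U_{t^*})$ equal to $1$ on $U_{t_*}$, fields $c_i\in C_0^\infty(U_{t^*})$ dual to the chosen basis of $H^1(U_{c'})$, and operators $T$. We transport these objects to $U^k$ by Lemma \ref{diffeo}. The diffeomorphism acts on $u\,\omega$, so it commutes with $\delta$. As forms $\eta_i$ we use those in (\ref{flux}) for the critical value $c'$. They remain dual to the transported $c_i$, by the isotopy. In the Euclidean case we do the same above the last critical value, where $H^1(U^k)=0$. In the compact case the last truncation equals $J^\flat$, since this field is exact.

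All operators in (\ref{trunc})--(\ref{tele}) now have polynomial bounds in $1/h$, uniformly in $k$. The number $\pair{J^\flat,\chi^k\eta_i}$ differs from the integral in (\ref{flux}) by an integral over a subset of $\{f_0\ge t_k-h\}$. It is therefore $\cO(h^\infty)e^{-t_k/h}$. By (\ref{err}), applied to $J^\flat$, the $k$-th term of the sum in (\ref{tele}) obeys the same bound, with all derivatives. It is supported in $U_{t_k}$, and there are $\cO(1/h)$ terms. The sum multiplied by $h^{-1}e^{f/h}$ is thus negligible. In the Euclidean case we add the radial primitive and let the last level tend to infinity slowly, as in Section 2. We obtain a negligible $\Gamma'$ with $\delta_f\Gamma'=r$, and $\Gamma^\sharp+\Gamma'$ solves (\ref{main}).

For (iii), let $t$ be a critical value and let $t_-<t<t_+$ be close to it. The space $H_1(U_{t_+},U_{t_-})$ has one generator for each critical point of index one at the level $t$. The ranks of the connecting maps to $H_0(U_{t_-})$ add up to $n_0-1$, since $X$ is connected. So $n_1=n_0-1$ if and only if all these maps are injective. By the exact sequences of the pairs, this holds if and only if $H_1(U_t;\R)=0$ for all $t$, that is, $\ell(f_0)=0$. In that case the conditions in (ii) hold automatically. Otherwise Theorem \ref{thA} provides an operator with $\kappa(P)>0$.
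\end{proof}

\section{Operators with polynomial dependence on $h$ and the analytic case}

In this section we prove Theorem \ref{thC}. Here $f=f_0$ has isolated critical points, so its level sets have measure zero, and $b=\sum_{k=0}^mh^kb_k$. We write the current as a Laplace transform,
\begin{equation}\label{lap}
hJ=\int e^{-E/h}J_E\,dE,\qquad J_E=1_{\{f<E\}}\sum_{k=0}^m\frac{(E-f)^k}{k!}\,b_k .
\end{equation}
For $\eta\in C_0^\infty$, the function $g_\eta(E)=\pair{J_E,\eta}$ is continuous, has polynomial growth, and vanishes for $E\le\min f$. A classical consequence of the Phragm\'en-Lindel\"of principle is that such a function vanishes on $(-\infty,a)$ if its Laplace transform is $\cO(e^{-a/h})$. Taking $\eta$ exact, we see that $\delta J_E=0$ for all $E$. We also get
\begin{equation}\label{crit}
\kappa(P)=0\quad\Longleftrightarrow\quad g_\eta(E)=0\ \hbox{ for all }\eta\hbox{ and all }E<t(\eta).
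\end{equation}

\begin{proof}[Proof of Theorem \ref{thC} (i)]
Let $\kappa(P)=0$. Then $J$ is exact, and we shall check (\ref{flux}). Each step in the proof of Lemma \ref{formal} produces polynomials in $h$. After rearranging the series, we have $\Gamma^\sharp\sim\sum h^k\Gamma_k$ with $\Gamma_k$ independent of $h$. By Borel's lemma there is a smooth $\widehat\Gamma(x,s)$, vanishing for $s\ge1$, with $\D_s^k\widehat\Gamma(x,0)=\Gamma_k$. We choose the asymptotic sum as follows, and define $G_E$ at the same time:
$$\Gamma^\sharp=\frac1h\int_0^\infty e^{-s/h}\widehat\Gamma\,ds,\qquad G_E=\int_0^{(E-f)_+}\widehat\Gamma\,ds .$$
The field $G_E$ is Lipschitz and supported in $\{f\le E\}$, and $h^2e^{-f/h}\Gamma^\sharp=\int e^{-E/h}G_E\,dE$. Therefore
$$hJ^\flat=\int e^{-E/h}R_E\,dE,\qquad R_E=J_E-\delta G_E=1_{\{f<E\}}\,\widehat r(x,E-f).$$
Here $\widehat r(x,s)$ is smooth for $s\ge0$, and polynomial in $s$ for $s\ge1$. Its Laplace transform $hr$ is negligible, so $\widehat r$ is flat at $s=0$. Hence $R_E(x)$ is smooth in $(E,x)$.

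Let $\eta$ be one of the forms in (\ref{flux}), and put $g(E)=\int_{U_{t-h}}\eta(R_E)\,\omega$. For $E<t-h$ we have $\pair{\delta G_E,\eta}=0$ since $\eta$ is closed, and $\pair{J_E,\eta}=0$ by (\ref{crit}). Thus $g(E)=0$ there. Moreover $|g^{(M)}(E)|\le C_Mh^{-N}(1+|E|)^m$, with $N$ independent of $M$. The left hand side of (\ref{flux}) equals
$$\frac1h\int e^{-E/h}g(E)\,dE=h^{M-1}\int_{t-h}^\infty e^{-E/h}g^{(M)}(E)\,dE=\cO(h^{M-N})e^{-t/h}.$$
So (\ref{flux}) holds. The solution built in Section 3 differs from $\Gamma^\sharp$ by a negligible field, and has the same expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC} (ii)]
Fix $\eta$ and $t'<t(\eta)$. We show that $g_\eta$ is analytic on $(-\infty,t')$, including at the critical values of $f$. Since it vanishes below $\min f$, the result then follows from (\ref{crit}).

Cover $K=\{f\le t'\}$ by finitely many analytic charts $V_i\subset U_{t(\eta)}$ in which $\eta=du_i$. We arrange that the charts containing critical points are pairwise disjoint, and that $f$ is one of the coordinates in each of the others. For every $N$, Ehrenpreis' construction \cite[Section 1.4]{Ho} gives functions $\chi_i=\chi_{i,N}$, supported in fixed compact subsets of the $V_i$, such that $\sum\chi_i=1$ near $K$ and
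$$|\D^\beta\chi_i|\le(CN)^{|\beta|},\qquad|\beta|\le N .$$
Bounds of this type are preserved by products and by analytic changes of coordinates. Near $K$ we have
$$\eta-d\sum_i\chi_iu_i=\eta_N:=\sum_{i\ne j}(u_j-u_i)\,\chi_j\,d\chi_i .$$
Since $\delta J_E=0$, it follows that $g_\eta(E)=\pair{J_E,\eta_N}$ for $E<t'$.

The differences $u_j-u_i$ are locally constant. Each term of $\eta_N$ is supported in $V_i\cap V_j$, hence in a chart where $f$ is a coordinate. Integrating over the other coordinates, we see that the image of $\eta_N(b_k)\,\omega$ under $f$ has a smooth density $a_{k,N}(E)$, whose derivatives of order less than $N$ are $\cO((CN)^N)$. By (\ref{lap}), for $N>m$,
$$g_\eta^{(N)}=\sum_{k=0}^ma_{k,N}^{(N-k-1)}=\cO((CN)^N)\quad\hbox{on }(-\infty,t').$$
The constants do not depend on $N$, so $g_\eta$ is analytic there.
\end{proof}

{\it Remark}. Neither assumption in Theorem \ref{thC} (ii) can be dropped. In $\R^2$, take $f=(|x|^2-1)^2$, and let $b$ generate the rotations. Testing with the angle form, cut off near $0$ and near infinity, gives $\kappa(P)\ge1$. Next let $f$ be a Morse function with a local maximum at $0$. Let $b$ be its Hamilton field times $\chi(f)$ on a small annulus around $0$ bounded by level curves, and zero elsewhere, where $\chi\ge0$ is a smooth bump function. The same test gives $\kappa(P)>0$. Compare the smooth examples in \cite{BLM}.

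\section{Supersymmetric structures for chains of oscillators}

We write $q=(x,y,z)$ and introduce
$$H=W(x)+\frac{y^2}2+\frac{(z-x)^2}2,\qquad Y_H=y\cdot\D_x-\D_xH\cdot\D_y,\qquad Y=Y_H-\gamma(z-x)\cdot\D_z .$$
The matrix $B$ equals $\gamma\alpha_j/2$ in the variables $z_j$, and vanishes otherwise. We have $\widetilde P_W=-hL^*$, where $L=Y+h\dv B\,d$ generates a diffusion process $q_t$. Notice that
\begin{equation}\label{comm}
[\D_z,Y_H]=\D_y,\qquad[\D_y,Y_H]=\D_x .
\end{equation}
We begin with pointwise estimates on the steady state. The inequality for $Yf$ below is of Li-Yau type \cite{LY}. We obtain it by Bismut's method of shifting the paths \cite{Bi81}.

\begin{prop}\label{steady}
Assume {\rm (\ref{W})}. There is a smooth positive stationary probability density $\rho=e^{-f/h}$. The positive solutions of $L^*u=0$ and of $Lu=0$ are the multiples of $\rho$ and of $1$, respectively. The function $f$ is tempered. On every compact set $K$, for small $h$,
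\begin{equation}\label{est}
|f|+|df|\le C_K,\qquad Yf+B\,df\cdot df\le C_Kh,\qquad f\ge|q|^2/C-C,
\end{equation}
with $C$ independent of $K$. The constants are uniform for families of potentials satisfying {\rm (\ref{W})} uniformly.
\end{prop}

\begin{proof}
We have $YH=-\gamma(z-x)^2$. For small $\theta>0$, the function $G=H+\theta(z-x)\cdot y+\frac\theta2x\cdot y$ is comparable to $|q|^2$ at infinity and satisfies $YG\le C-|q|^2/C$. Hence, for small $c>0$,
$$Le^{cG/h}\le\frac ch\big(C-|q|^2/C\big)e^{cG/h}.$$
The usual Lyapunov argument \cite{Kh} gives an invariant probability measure with
\begin{equation}\label{tail}
\int e^{c|q|^2/h}\rho\,dq\le e^{C/h},
\end{equation}
for a new $c>0$. In the volume preserving coordinates $(x,y,a)$, $a=z-x-\D_xW$, the process solves
$$dx=y\,dt,\qquad dy=a\,dt,\qquad da=F(q)\,dt+\sqrt h\,\sigma\,dw .$$
Here $w$ is a Brownian motion, $\sigma$ is constant and invertible, and $F=-\gamma(a+\D_xW)-y-W''y$. This system is controllable. The density $\rho$ is smooth by H\"ormander's theorem \cite{Ho67}, and positive by Bony's maximum principle \cite{Bo}.

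For the uniqueness, put $\Theta(u)=u/(1+u)$. If $u>0$ and $L^*(u\rho)=0$, then $L^*(\Theta(u)\rho)=h\rho\,\Theta''(u)B\,du\cdot du$. Integrating against $\chi(q/R)$ and letting $R\to\infty$ gives $\D_zu=0$. If $u>0$ and $Lu=0$, then $\Theta(u(q_t))$ is a bounded supermartingale, of constant mean for the stationary process, and again $\D_zu=0$. In both cases the equation gives $Y_Hu=0$, and $u$ is constant by (\ref{comm}).

We continue in the coordinates $(x,y,a)$. For $p\in K$, consider $\rho$ at the points $\exp(hsY)(p)+(h^3x',h^2y',ha')$. As a function of $(s,x',y',a')$, it is annihilated by the Kolmogorov operator $\D_s+y'\cdot\D_{x'}+a'\cdot\D_{y'}-\frac12(\sigma\D_{a'})^2$, plus terms $\cO(h)\D_{a'}+\cO(h)$ with smooth coefficients. The local hypoelliptic estimates are uniform for this family, and they give
\begin{equation}\label{hypo}
|\D^\beta\rho(p)|\le C_\beta h^{-N_\beta}\int_{|q-p|\le Ch}\rho\,dq .
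\end{equation}
In particular $\rho$ is tempered, and $f\ge-1$ on $K$.

Let $q_t$ be the stationary process and let $e$ be a unit vector. Choose a polynomial $\xi(t)$ such that $e_t=(\xi,\xi',\xi'')$ satisfies $e_0=0$ and $e_1=e$. Then $q_t+se_t$ solves the same stochastic equation, driven by $w+h^{-1/2}\int u^s\,dt$, where
$$u^s_t=\sigma^{-1}\big(s\xi'''+F(q_t)-F(q_t+se_t)\big).$$
The $s$--derivatives of $u^s_t$ are $\cO(1+|y_t|)$. By (\ref{tail}) and Jensen's inequality,
\begin{equation}\label{mom}
\E\exp\Big(\frac ch\int_0^1|y_t|^2dt\Big)\le e^{C/h}.
\end{equation}
For small $s$, Girsanov's theorem therefore applies, and gives
$$\frac{\rho(q+se)}{\rho(q)}=\E\big(e^{\Lambda(s)}\,\big|\,q_1=q\big),\qquad\Lambda(s)=-\frac1{\sqrt h}\int_0^1u^s\cdot dw-\frac1{2h}\int_0^1|u^s|^2dt .$$
By (\ref{mom}) we may differentiate twice at $s=0$. A conditional variance is non-negative, so
$$-h^{-1}\D_ef=\E(\Lambda'(0)\,|\,q_1),\qquad-h^{-1}\D_e^2f\ge\E(\Lambda''(0)\,|\,q_1).$$
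A stochastic integral $M$ with quadratic variation $[M]$ satisfies $\E e^M\le(\E e^{2[M]})^{1/2}$. Together with (\ref{mom}), this gives $\E\exp(c|\Lambda'(0)|+c|\Lambda''(0)|)\le e^{C/h}$ for small $c$. By Jensen's inequality,
\begin{equation}\label{int}
\int\exp\Big(\frac{c|\D_ef|+c(\D_e^2f)_+-f}h\Big)dq\le e^{C/h}.
\end{equation}

Since $\rho$ is tempered, we have $\rho\ge\rho(p)/2$ on the ball with center $p\in K$ and radius $\rho(p)^3e^{-6/h}$, and $f$, $df$, $f''$ vary there by less than $1$. Restricting (\ref{int}) to this ball, we get
$$|\D_ef(p)|+(\D_e^2f(p))_+\le C(2+f(p)).$$
By (\ref{tail}), $f\le1$ at some point of a fixed ball. Gronwall's lemma now bounds $f$ and $df$ on compact sets, and $\D_e^2f$ is bounded from above there. The equation $L^*\rho=0$ reads
$$Yf+B\,df\cdot df=h\dv Y+h\dv(B\,df),$$
and the second estimate in (\ref{est}) follows. Finally, $\rho$ is comparable to $\rho(p)$ for $|q-p|\le Ch$. Hence (\ref{hypo}) shows that $f$ is tempered, and (\ref{tail}) gives the last estimate.
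\end{proof}

The current is $J=\rho(Y+B\,df)$. By (\ref{est}), following the flow of $Y$ for a time $\cO(\log(1/h))$ lowers $\rho$ by at most a power of $h$. We use this to contract loops. Curves and surfaces are viewed as vector and bivector valued measures, so that $\delta$ is the boundary operator.

\begin{lemma}\label{fill}
Let $W$ be as in Theorem {\rm \ref{thD} (i)}. For every $R$ there is $N$ such that, for small $h$, each closed polygon $\lambda\subset\Ball_R$ of length at most $h^{-6n}$ equals $\delta G_\lambda$, where $G_\lambda$ has mass at most $h^{-N}$ and is supported in $\Ball_N\cap\{f\le\max_\lambda f+Nh\log(1/h)\}$.
\end{lemma}

\begin{proof}
The zeros of $Y$ are the finitely many points $(x_0,0,x_0)$ with $W'(x_0)=0$, and $H$ decreases strictly along all other trajectories. An eigenvalue $\mu\ne0$ of $W''(x_0)$ contributes the roots of $\tau^3+\gamma\tau^2+(1+\mu)\tau+\gamma\mu$ to the linearization of $Y$. None of them is purely imaginary. Letting $\mu$ tend to $0$, we see that exactly one has positive real part if $\mu<0$, and none if $\mu>0$. So the zeros are hyperbolic, with unstable manifolds of dimension at most one.

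We use the following theorem of Babin and Vishik \cite[Chapter 5]{BV}. For a flow with a bounded absorbing set, a strict Lyapunov function and finitely many zeros, all hyperbolic, the union ${\cal A}$ of the unstable manifolds is compact and attracts each bounded set at an exponential rate. Here ${\cal A}$ is a finite graph. Its edges are trajectories $s\mapsto\exp(sY)(p_k)$, converging exponentially fast at both ends.

The graph has no cycle. Otherwise some continuous map from a neighborhood of ${\cal A}$ to the circle would have non-zero degree on that cycle. The flow moves the cycle within ${\cal A}$, and carries a disc spanning it into the neighborhood, which is a contradiction.

We claim that two points $p,p'\in{\cal A}$ at a small distance $\epsilon$ are joined by an arc in ${\cal A}$ of length $\cO(\epsilon^\theta)$, for some $\theta\in(0,1)$. Suppose that $p=\exp(sY)(p_k)$ with $|s|\le c\log(1/\epsilon)$, where $c$ is small. Then $\exp(-sY)(p')$ is within $\epsilon^{1/2}$ of $p_k$, where ${\cal A}$ is a single smooth arc. Hence $p'=\exp(s'Y)(p)$ with $s'=\cO(\epsilon^{1/2})$. The same holds with $p$ and $p'$ exchanged. In the remaining case both points are joined to zeros of $Y$ by arcs of length $\cO(\epsilon^\theta)$, and these zeros coincide. This proves the claim.

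Take $s=\cO(\log(1/h))$ such that $\exp(sY)(\Ball_R)$ lies within $h^{1/\theta}$ of ${\cal A}$. The cylinder swept out by $\lambda$ up to the time $s$ has polynomially bounded area. By (\ref{est}), $f\le\max_\lambda f+Chs$ on it. Cut $\exp(sY)(\lambda)$ into polynomially many arcs of length at most $h^{1/\theta}$. Join their end points to nearest points of ${\cal A}$, and join consecutive such points within ${\cal A}$, using the claim. This produces loops of length $\cO(h)$, which we fill by cones. On each cone $f$ varies by $\cO(h)$. What remains is a closed path in a graph without cycles, and it vanishes as a vector valued measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD} (i)]
Fix a large level $E$ and put $m=e^{-\min(f,E)/h}$. Apply (\ref{trunc}) with $U$ a large ball and $\chi=1$ on a slightly smaller one, so that $f\ge E+1$ on $\supp d\chi$. We get a divergence free $J'=\chi J-e$ with fixed compact support, where $e=\cO(e^{-E/h})$ with all derivatives. By (\ref{est}), $|J'|\le Cm$, and locally $m$ varies by a bounded factor over distances $\cO(h)$.

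We first replace $J'$ by a flow on a lattice. Let $\chi_i$ be a smooth partition of unity at the scale $h$, with centers $p_i\in h{\bf Z}^{6n}$, and put
$$g_{ij}=\chi_iJ'(\chi_j)-\chi_jJ'(\chi_i),\qquad F_{ij}=\int g_{ij}\,dq .$$
Then $\delta(\chi_iJ')=\sum_jg_{ij}$. Consequently $\sum_jF_{ij}=0$, and we also have $F_{ij}=-F_{ji}=\cO(m(p_i))$. Let $K_i$ denote the cone with vertex $p_i$. It satisfies $\delta K_iu=u-K_i\delta u$ in degree one, while in degree zero $\delta K_ig$ is $g$ minus the mass $\int g$ placed at $p_i$. These two rules give
$$J'=\delta G_0+\sum_{i<j}F_{ij}\,[p_i,p_j],\qquad G_0=\sum_iK_i(\chi_iJ')-\sum_{i<j}K_iK_jg_{ij}.$$
The mass of $G_0$ within a distance $h$ of a point $p$ is $\cO(m(p))$.

Orient the edges so that the flow $F$ is non-negative. As long as it is not zero, it contains an oriented simple cycle. Subtracting this cycle, multiplied by the least value of the flow on it, removes an edge. Hence the lattice flow is a sum $\sum\mu_\lambda\lambda$ of $\cO(h^{-6n})$ closed polygons, of length $\cO(h^{1-6n})$, with
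$$0<\mu_\lambda\le C\min_\lambda m .$$
Apply Lemma \ref{fill} to each $\lambda$, with the least integer $R$ such that $\lambda\subset\Ball_R$. Then $J'=\delta G$, where $G=G_0+\sum\mu_\lambda G_\lambda$.

Fix $R_0$, and let $E_0-1$ be an upper bound for $f$ on $\Ball_{R_0+1}$. Suppose that $E\ge E_0$ and that $\chi=1$ on that ball. We claim that for $p\in\Ball_{R_0}$, the mass of $G$ within a distance $h$ of $p$ is $\cO(h^{-N})\rho(p)$, where $N$ depends on $R_0$ but not on $E$. By (\ref{est}) there is $R_1$, depending only on $R_0$, such that $\max_\lambda f\ge E_0$ whenever $\lambda\not\subset\Ball_{R_1}$. These polygons have $\mu_\lambda\le Ce^{-1/h}\rho(p)$, and contribute $\cO(h^\infty)\rho(p)$. If $\lambda\subset\Ball_{R_1}$ and $G_\lambda$ comes within $h$ of $p$, then $f(p)\le\max_\lambda f+N'h\log(1/h)$, with $N'$ depending only on $R_1$. Thus $\mu_\lambda\le Ch^{-N'}\rho(p)$, and the claim follows.

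Let $j_h$ be a mollifier supported in $\Ball_h$. Then $j_h*J'=\delta(j_h*G)$. The homotopy formula for translations gives $J'-j_h*J'=\delta G_1$ where, with a suitable sign,
$$G_1(q)=\pm\int\!\!\int_0^1j_h(\xi)\,\xi\wedge J'(q-s\xi)\,ds\,d\xi .$$
The sum of $j_h*G$, $G_1$ and the radial primitive of $J-J'$ is a smooth primitive of $J$ on $\R^{6n}$. On $\Ball_{R_0}$ each of its derivatives is $\cO(h^{-N})\rho$, with $N$ independent of $E$. We multiply it by $h^{-1}e^{f/h}$, and let $E$ tend to infinity slowly as $h\to0$. Since $f$ is tempered, this gives a tempered solution of (\ref{main}).
\end{proof}

We now prepare the proof of Theorem \ref{thD} (ii). Let $V$ be an even Morse function on $\R$, equal to a positive quadratic form near infinity, with the only critical points $\pm1$ and $0$, and with $V(\pm1)=0$, $V(0)=1$. Write $x_j=(\tau_j,x_j')\in\R\times\R^{n-1}$ and put
$$W_j=\frac{\alpha_j}2\big(V(\tau_j)+|x_j'|^2\big),\qquad\Phi=\sum_{j=1}^2\frac1{\alpha_j}\big(2W_j+y_j^2+(z_j-x_j)^2\big).$$
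For $\epsilon=0$ the steady state is a multiple of $e^{-\Phi/h}$. The function $\Phi$ has four minima at the level $0$, four saddle points at the level $1$, and one more critical point at the level $2$.

Choose $\tau_0>0$ with $V>0.95$ on $[-\tau_0,\tau_0]$, and a smooth function $k$ with $k(\tau)=\pm1$ for $\pm\tau\ge\tau_0$. Let $W_c\in C_0^\infty$ be equal to $k(\tau_1)k(\tau_2)$ on the projection of $\{\Phi\le3\}$. We set $\Sigma=\{1.7\le\Phi\le1.8\}$. Let $\lambda\subset\{\Phi\le1\}$ be the loop on which $y=0$, $z=x$, $x_j'=0$ and $(\tau_1,\tau_2)$ runs around the square $[-1,1]^2$.

\begin{lemma}\label{stab}
For $\epsilon$ and $h$ small enough, $\min_\Sigma f\ge\max_\lambda f+0.6$.
\end{lemma}

\begin{proof}
By (\ref{est}), every sequence $(h,\epsilon)\to(0,0)$ has a subsequence along which $f-\Phi$ converges locally uniformly to a function $g$. It suffices to show that $g$ is constant on $\{\Phi\le1\}$, and is at least this constant on $\{\Phi<2\}$.

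Let $Y^0$ be the drift for $\epsilon=0$, and put ${\cal H}(\xi)=\xi(Y^0)+B\xi\cdot\xi$. This function is convex in $\xi$, and ${\cal H}(d\Phi)=0$. Let $\nu=Y^0+2B\,d\Phi$, the field studied in \cite[Section 3]{HHS13}. Convexity and (\ref{est}) give $\nu(f-\Phi)\le{\cal H}(df)\le C(h+\epsilon)$, so $g$ does not increase along $\nu$. The reflection $y\mapsto-y$ takes $\nu$ to $-Y^0$. Hence in a component ${\cal C}$ of $\{\Phi<1\}$, all backward trajectories of $\nu$ tend to the minimum $p_{\cal C}$. Thus $g\le g(p_{\cal C})$ in ${\cal C}$.

Next let $[E_1,E_2]$ contain no critical value of $\Phi$, and let $S$ be the part of a component of $\{\Phi\le E_2\}$ where $\Phi\ge E_1$. We claim that
\begin{equation}\label{minp}
g\ge\min_{S\cap\{\Phi=E_1\}}g\quad\hbox{on }S .
\end{equation}
The function $\Phi_1=\int_0^1\Phi\circ\exp(sY^0)\,ds$ satisfies $Y^0\Phi_1<0$ on $S$, so ${\cal H}(c\,d\Phi_1)<0$ there for a small $c>0$. By convexity, $G=(1-\theta)\Phi+\theta c\,\Phi_1$ satisfies ${\cal H}(dG)<0$ on $S$ for $0<\theta<1$. For fixed $\theta$ and small $h,\epsilon$, we get $Le^{G/h}\le-e^{G/h}$ on $S$.

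Let $p$ be an interior point of $S$. For small $\theta$ we can choose $E$ with $G(p)<E<\min_{S\cap\{\Phi=E_2\}}G$. Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(s)=s$ for $s\le1/2$ and $\Theta$ constant for $s\ge1$. Let $\chi$ increase from $0$ near $E_1$ to $1$ beyond $E_1+\theta$. The function $u=\chi(\Phi)\,\Theta(e^{(G-E)/h})$ extends smoothly by constants outside $S$, so $\int\rho\,Lu\,dq=0$. We have $Lu\le Ce^{(G-E)/h}$ in the layer $S\cap\{\Phi\le E_1+\theta\}$. Elsewhere $Lu\le0$, and near $p$ we have $Lu\le-e^{(G-E)/h}$. Comparing the exponential rates of the integrals, we find that $(g+\Phi-G)(p)$ is at least the minimum of $g+\Phi-G$ over the layer. Letting $\theta\to0$ proves (\ref{minp}).

With $E_1\to0$, (\ref{minp}) gives $g\ge g(p_{\cal C})$ in ${\cal C}$. So $g$ is constant on the closure of each of the four components, and their union is the connected set $\{\Phi\le1\}$. With $E_1\to1$ from above, (\ref{minp}) gives the lower bound on $\{\Phi<2\}$.
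\end{proof}

The last step is a localized and quantitative form of the entropy production argument of \cite{EPR2}.

\begin{proof}[Proof of Theorem \ref{thD} (ii)]
Let $d_j$ be the differential in $(x_j,y_j,z_j)$, and put
$$\vartheta=\frac2{\alpha_1}d_1H+\frac2{\alpha_2}d_2H,\qquad\zeta=\vartheta-df .$$
Then $\vartheta(Y_H)=0$ and $Y=Y_H-B\vartheta$, so that $J=\rho(Y_H-B\zeta)$. On $\{\Phi<3\}$,
$$d\vartheta=2\epsilon(\alpha_2^{-1}-\alpha_1^{-1})\,k'(\tau_1)k'(\tau_2)\,d\tau_1\wedge d\tau_2 .$$
Hence $\vartheta$ and $\zeta$ are closed on $\{\Phi<1.9\}$, and by Stokes' formula
\begin{equation}\label{period}
\oint_\lambda\zeta=8\epsilon(\alpha_2^{-1}-\alpha_1^{-1})\neq0 .
\end{equation}

Let $\chi\ge0$ be a function of $\Phi$, equal to $1$ for $\Phi\le1.7$ and to $0$ for $\Phi\ge1.8$. We have $\zeta(J)=hY_H\rho-\rho B\zeta\cdot\zeta$ and $\pair{J,d(\chi f)}=0$. Therefore
\begin{equation}\label{entropy}
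\int\chi\rho\,B\zeta\cdot\zeta\,dq=-\pair{J,\chi\vartheta}-\pair{J,f\,d\chi}-h\int\rho\,Y_H\chi\,dq .
\end{equation}

By Proposition \ref{steady}, any supersymmetric structure solves (\ref{main}) with this $f$ and this $J$. Suppose that $\sup_\Sigma\|A\|\le e^{1/(2h)}$ along a sequence $h\to0$, and put $a=\max_\lambda f$. The form $d(\chi\vartheta)$ is supported in $\Sigma$. By Lemma \ref{stab},
$$\pair{J,\chi\vartheta}=h\pair{\rho\Gamma,d(\chi\vartheta)}=\cO(e^{-(a+0.1)/h}),$$
and the other two terms on the right of (\ref{entropy}) obey the same bound. By (\ref{est}), $f\le a+0.05$ in a fixed neighborhood of $\lambda$. So $B\zeta$ is exponentially small in $L^2$ there. As $\zeta$ is tempered, interpolation shows that $\zeta(\D_z)$ is negligible near $\lambda$.

The equation $\dv J=0$ reads $\zeta(Y_H)=h\dv(B\zeta)-df(B\zeta)$, so $\zeta(Y_H)$ is negligible near $\lambda$ as well. Since $\zeta$ is closed, $\zeta([Z,Z'])=Z\zeta(Z')-Z'\zeta(Z)$ for all vector fields $Z,Z'$. By (\ref{comm}), $\zeta$ itself is negligible near $\lambda$. This contradicts (\ref{period}), and completes the proof.
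\end{proof}

\end{document}
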